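\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\Fp{{\mathbb F}_p}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\cC{{\mathcal C}}
\def\cN{{\mathcal N}}
\def\cG{{\mathcal G}}
\def\tr{\operatorname{tr}}
\def\re{\operatorname{Re}}
\def\ord{\operatorname{ord}}
\def\Aut{\operatorname{Aut}}
\def\smat#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[On the zeros of Koecher-Maass series]{On the Riemann hypothesis for Koecher-Maass series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Koecher-Maass series of a Siegel cusp form with real Fourier coefficients, of any degree, can satisfy the Riemann hypothesis only if it has an Euler factor at almost every prime. We deduce that the Riemann hypothesis is false for every non-zero Koecher-Maass series of such an eigenform of degree $n\ge2$ which satisfies the Ramanujan conjecture. The same holds for all such eigenforms of degree two, for Ikeda lifts, and for Miyawaki-Ikeda lifts of two elliptic forms in degree at least five.
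\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{}
Koecher~\cite{Ko} and Maass~\cite{Ma} attached to a Siegel cusp form of degree $n$ a Dirichlet series which is entire and has a functional equation. For $n=1$ this is Hecke's $L$-function, and for an eigenform it is expected to satisfy the Riemann hypothesis. For $n\ge2$ one expects the opposite, even for eigenforms. As far as we know, this has not been proved for any general class of cusp forms.

Zeros off the critical line were found by Davenport and Heilbronn~\cite{DH} for Hurwitz and Epstein zeta functions, by Conrey and Ghosh~\cite{CG} for the form $\Delta^2$, and by Saias and Weingartner~\cite{SW} for series with periodic coefficients. Booker and Thorne~\cite{BT} treated polynomials in automorphic $L$-functions. In particular they showed that an elliptic cusp form whose $L$-series satisfies the Riemann hypothesis is an eigenform. Their method starts from an expression of the series through finitely many Euler products, and no such expression is known for Koecher-Maass series. Already for Ikeda lifts, the formula of Ibukiyama and Katsurada~\cite{IK2} contains a convolution of two forms of half-integral weight. In this paper we give a method which needs no such expression, and no mean value estimate.

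\subsection{}
Let $k$ be even, and let $F(Z)=\sum_{B>0}a(B)e(\tr BZ)$ be a cusp form of weight $k$ for $\Gamma_n=\mathrm{Sp}_n(\Z)$. Its Koecher-Maass series is
\begin{equation}\label{eq:KM}
 D(s,F):=\sum_{B/\mathrm{GL}_n(\Z)}\frac{a(B)}{\#\Aut B}\det(2B)^{-s}=\sum_{m\ge1}b(m)m^{-s}.
\end{equation}
The function
\[
 \xi(s,F):=\pi^{-ns}\prod_{j=0}^{n-1}\Gamma\Bigl(s-\frac j2\Bigr)D(s,F)
\]
is entire, and $\xi(k-s,F)=i^{nk}\xi(s,F)$. \emph{Throughout, we assume that the $a(B)$ are real and that $D(s,F)\not\equiv0$.} Every Hecke eigenspace has a basis of forms with real coefficients.

Let $N_F(T)$ be the number of zeros of $\xi(s,F)$ with $\re s\ne k/2$ and $|\mathrm{Im}\,s|\le T$. The Riemann hypothesis says that $N_F(T)=0$. We consider the weaker condition
\begin{equation}\tag{R}\label{R}
 N_F(T)=O_A\bigl(T(\log T)^{-A}\bigr)\quad\text{for every }A>0 .
\end{equation}

\begin{theorem}\label{thm:euler}
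Assume \eqref{R}. Then for all but finitely many primes $p$ there is a rational function $r_p$ such that
\[
 D(s,F)=r_p(p^{-s})\sum_{p\nmid m}b(m)m^{-s}.
\]
\end{theorem}

For a Hecke eigenform $F$ we write the standard $L$-function as $\prod_pQ_p(p^{-s})^{-1}$. Here $Q_p(X)=\prod_\alpha(1-\alpha X)$, and $\alpha$ runs over the $2n+1$ numbers $1,\alpha_{1,p}^{\pm1},\dots,\alpha_{n,p}^{\pm1}$ given by the Satake parameters. We put
\[
 \Theta_p(F):=\prod_{1<|\alpha|\le p}|\alpha| .
\]

\begin{theorem}\label{thm:main}
Let $F$ be a Hecke eigenform with $\Theta_p(F)<p^{[n/2]}$ for infinitely many $p$. Then \eqref{R} is false. Thus there is an $A$ such that $N_F(T)\ge T(\log T)^{-A}$ for arbitrarily large $T$.
\end{theorem}

\begin{cor}\label{cor:main}
Let $F$ be a Hecke eigenform. Condition \eqref{R}, and hence the Riemann hypothesis for $D(s,F)$, is false in each of the following cases:
\begin{enumerate}
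\item $n\ge2$ and $F$ satisfies the Ramanujan conjecture;
\item $n=2$;
\item $F$ is an Ikeda lift, of any even degree;
\item $F$ is a Miyawaki-Ikeda lift of two elliptic eigenforms, and $n\ge5$.
\end{enumerate}
\end{cor}

For $n=1$, Theorem~\ref{thm:euler} is contained in~\cite{BT}. Some non-tempered eigenforms are not covered by Theorem~\ref{thm:main}, the first being the Miyawaki-Ikeda lifts of degree three. For them we obtain only Theorem~\ref{thm:euler}.

The proof treats $z=p^{-s}$ as an independent variable, an idea due to Bohr~\cite{Bo}. The Hecke relations among the Fourier coefficients make the series rational in $z$, and under \eqref{R} its numerator has no zeros in a disc. An argument in the spirit of the Hermite-Biehler theorem then shows that the ratios of the coefficients of this numerator are entire. For almost all $p$ they are constant. Theorem~\ref{thm:main} follows by comparing the resulting Euler factor with a Gauss sum.

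Section~\ref{sec:notation} fixes notation and quotes two known results. Section~\ref{sec:local} describes the series at one prime. The theorems are proved in Section~\ref{sec:zeros}, which ends with the examples listed in Corollary~\ref{cor:main}.

\section{Notation}\label{sec:notation}

\subsection{Symbols}
We write $s=\sigma+it$, $e(x)=e^{2\pi ix}$ and $B[U]={}^tUBU$. The letters $p$ and $q$ denote primes, and $v_q$ is the $q$-adic valuation. \emph{Polynomial growth} means polynomial growth in $t$ in every vertical strip.

The \emph{frequencies} of a series $Y=\sum_\nu y(\nu)\nu^{-s}$ over positive rational numbers are the $\nu$ with $y(\nu)\ne0$. If they have bounded denominators, $\ord_qY$ denotes the least value of $v_q$ on them. Such series form an integral domain, so $\ord_q$ is additive on products.

We say that an entire function has \emph{few zeros} if, for every $A$, it has $O_A(T(\log T)^{-A})$ zeros with $\sigma>0$ and $|t|\le T$.

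\subsection{Dirichlet series of Siegel modular forms}
Let $G$ be a cusp form of even weight $k$ for a congruence subgroup of $\Gamma_n$, with $G(Z[U])=G(Z)$ for all $U\in\mathrm{GL}_n(\Z)$. We define $D(s,G)$ and $\xi(s,G)$ as above, with $B$ now rational. Up to a constant, $\xi(s,G)$ is the integral of $G(iY)\det Y^{s}$ against the invariant measure on positive matrices modulo $\mathrm{GL}_n(\Z)$. Splitting it at $\det Y=1$, as in~\cite[\S15]{Ma}, shows that $\xi(s,G)$ is entire and bounded in vertical strips, and that
\begin{equation}\label{eq:fe}
 \xi(k-s,G)=i^{nk}\,\xi(s,G|_kJ),\qquad J=\smat0{-1_n}{1_n}0 .
\end{equation}
By the Phragm\'en-Lindel\"of principle, $D(s,G)$ has polynomial growth.

We use the Hecke relations in the following form, due to Andrianov.

\begin{lemma}[\cite{An}]\label{lem:andrianov}
Let $F$ be a Hecke eigenform, and let $B>0$ be half-integral. Let $U$ run over the integral matrices of size $n$ modulo $\mathrm{GL}_n(\Z)$ on the right, such that $|\det U|$ is a power of $p$. Then
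\[
 Q_p(p^{k-1}X)\sum_Ua(B[U])X^{v_p(\det U)}
\]
is a polynomial in $X$ whose degree is bounded in terms of $n$.
\end{lemma}

\section{The Koecher-Maass series at one prime}\label{sec:local}

In this section $p$ is an odd prime. We move the critical line to $\sigma=0$ and put
\[
 D(s):=D(s+k/2,F),\qquad z:=p^{-s},\qquad \cR:=\C(z).
\]
A Dirichlet series is \emph{$p$-free} if its frequencies are integers prime to $p$. Let $D_0$ be the $p$-free part of $D$.

\subsection{Rationality}
The M\"obius inversion in the next proof is of the kind used in~\cite{IK1}.

\begin{lemma}\label{lem:rational}
There is $u\in\C[z]$ with $u(0)=1$ such that $uD$ is a polynomial in $z$ with $p$-free coefficients. For an eigenform one can take $u=Q_p(z^2/p)$.
\end{lemma}

\begin{proof}
By linearity it suffices to treat eigenforms. We identify $2B$ with the Gram matrix of an even lattice $M$. Define $w(M)$ by the relations $\sum_{M'}w(M')=1$, where $M'$ runs over the integral lattices containing $M$ with $p$-power index. These lattices are even. By M\"obius inversion,
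\[
 w(M)=\sum_S(-1)^{\dim S}p^{\dim S(\dim S-1)/2},
\]
where $S$ runs over the totally isotropic subspaces of the $p$-torsion of the discriminant group $M^\vee/M$.

Suppose that $M^\vee/M$ has an element $x$ of order $p^2$. Then $px$ is orthogonal to the whole $p$-torsion. A totally isotropic subspace of dimension $j$ modulo $px$ is the image of one $S$ of dimension $j+1$ and of $p^j$ subspaces $S$ of dimension $j$. Their contributions cancel. Hence $w(M)=0$ unless $v_p(\det M)\le n$.

Counting pairs $M\subset M'$ of $p$-power index gives
\[
 D(s,F)=\sum_{M'/\simeq}\frac{w(M')}{\#\Aut M'}(\det M')^{-s}\sum_{M\subset M'}a(M)[M':M]^{-2s}.
\]
We replace $s$ by $s+k/2$ and apply Lemma~\ref{lem:andrianov} to the inner sum, with $X=p^{-k}z^2$.
\end{proof}

\subsection{Twists at $p$}
Let $\cG$ be the space of those $G$ in the span of the forms $F|_k\gamma$, $\gamma\in\mathrm{Sp}_n(\Z[1/p])$, which are invariant under $\mathrm{GL}_n(\Z)$. Let $\cT$ be the $\cR$-vector space of meromorphic functions spanned by $D(s+k/2,G)$, $G\in\cG$. With $g(s)=\pi^{-ns}\prod_{j=0}^{n-1}\Gamma(s+\frac{k-j}2)$ we define
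\[
 Y^\dagger(s):=\overline{Y(-\bar s)},\qquad E^*(s):=i^{nk}\frac{g(-s)}{g(s)}E^\dagger(s).
\]
Both operations are involutions, $z^\dagger=1/z$, and $(YE)^*=Y^\dagger E^*$.

\begin{lemma}\label{lem:T}
Let $E\in\cT$.
\begin{enumerate}
\item For some non-zero $u\in\C[z]$, the function $uE$ is entire of polynomial growth.
\item For large $\sigma$ there is an absolutely convergent expansion $E=\sum_{j\ge j_0}E_jz^j$ with $p$-free $E_j$. Each $E_j$ lies in $\cT$ and is entire of polynomial growth.
\item We have $E^*\in\cT$. Moreover $D^*=D$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider $E=D(s+k/2,G)$, for which (1) is known. The Fourier indices $B$ of $G$ become half-integral after multiplication by a fixed power of $p$. This gives the expansion in (2). The condition $v_p(\det2B)=j$ depends only on $B$ modulo a power of $p$. So the corresponding part of $G$ is a linear combination of translates $G(Z+X)$ with $X$ symmetric over $\Z[1/p]$, and it lies in $\cG$. This proves (2).

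Since $F$ has real coefficients, $\bar G(Z):=\overline{G(-\bar Z)}$ lies in $\cG$. By \eqref{eq:fe} we have $E^*=D(s+k/2,\bar G|_kJ)$, which proves (3).
\end{proof}

\subsection{A Gauss sum}
Character twists of Koecher-Maass series were studied by Choie and Kohnen~\cite{CK}, and Gauss sums of symmetric matrices by Saito~\cite{Sa}. We need the case of the principal character.

\begin{lemma}\label{lem:gauss}
We have $D_0^*=\psi z^{-2n}D_0+(\text{higher powers of }z)$, where $\psi$ is a constant with $|\psi|=p^{[n/2]-n}$.
\end{lemma}

\begin{proof}
Let $\omega$ be the Legendre symbol modulo $p$, and let $\chi\in\{1,\omega\}$, with $\chi(0)=0$. The Gauss sums satisfy $\tau(1)=-1$ and $|\tau(\omega)|=p^{1/2}$. For an invertible symmetric matrix $X$ of size $n$ over $\Fp$, put
\[
 S_n(\chi,X)=\sum_{Y={}^tY}\chi(\det Y)\,e(\tr(XY)/p).
\]
We may take $X=\mathrm{diag}(x,X')$ and write $Y=\smat y{{}^tv}v{Y'}$. If $\det Y'=0$, the sum over $y$ vanishes. Otherwise $\det Y=(y-Y'^{-1}[v])\det Y'$. Summing over $y$ and then over $v$ gives
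\[
 S_n(\chi,X)=(\chi\omega^{n-1})(x)\,\tau(\chi)\tau(\omega)^{n-1}S_{n-1}(\chi\omega,X').
\]
By induction,
\begin{equation}\label{eq:gauss}
 S_n(\chi,X)=c(\chi)(\chi\omega^{n-1})(\det X),\quad
 c(\chi)=\tau(\omega)^{\frac{n(n-1)}2}\prod_{j=0}^{n-1}\tau(\chi\omega^j).
\end{equation}

Let $F_0$ be the part of $F$ with $p\nmid\det2B$. By Fourier inversion, $F_0(Z)=\sum_{X\bmod p}\phi(X)F(Z+X/p)$, where
\[
 \phi(X)=p^{-n(n+1)/2}c(1)\,\omega(\det X)^{n-1}\quad\text{for invertible }X .
\]
Put $G=F_0|_k\smat0{-1/p}p0$, with scalar blocks. Then $D_0^*=z^{-2n}D(s+k/2,G)$ and $G=\sum_X\phi(X)F|_k\smat X{-1/p}p0$.

If $X$ is invertible modulo $p$, choose a symmetric integral $\tilde X$ with $X\tilde X\equiv1_n$. Then
\[
 \begin{pmatrix}X&-1/p\\p&0\end{pmatrix}
 =\begin{pmatrix}X&(X\tilde X-1)/p\\p&\tilde X\end{pmatrix}
  \begin{pmatrix}1&-\tilde X/p\\0&1\end{pmatrix},
\]
and the first factor lies in $\Gamma_n$. So this $X$ contributes $\phi(X)F(Z-\tilde X/p)$.

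If $X$ has rank $r<n$ modulo $p$, we may assume, after a change of basis in $\mathrm{SL}_n(\Z)$, that $X=\mathrm{diag}(X_1,0)$. We use the identity above in the first block and $\smat0{-1/p}p0=J\smat p00{1/p}$ in the second. The contribution is a multiple of $F(Z[U]-\mathrm{diag}(\tilde X_1,0)/p)$ with $U=\mathrm{diag}(1_r,p1_{n-r})$. Its Fourier indices are half-integral and satisfy $p\mid\det 2B$.

Thus all indices of $G$ are half-integral. If $p\nmid\det2B$, the coefficient of $G$ at $B$ is $a(B)$ times
\[
 p^{-n(n+1)/2}c(1)S_n(\omega^{n-1},-B)=p^{-n(n+1)/2}c(1)c(\omega^{n-1})=:\psi .
\]
By \eqref{eq:gauss}, $|c(1)|^2=|c(\omega^{n-1})|^2=p^{n(n-1)/2+[n/2]}$. This gives $|\psi|$.
\end{proof}

\section{The zeros of Koecher-Maass series}\label{sec:zeros}

Section~\ref{ss:analytic} contains two analytic lemmas, and Section~\ref{ss:stable} applies them to elements of $\cT$. The theorems are proved in Sections~\ref{ss:proof1} and~\ref{ss:proof2}, and the corollary in Section~\ref{ss:examples}.

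\subsection{Two lemmas on Dirichlet series}\label{ss:analytic}
If $Y=\sum y(\mu)\mu^{-s}$ converges absolutely on $\sigma=c$, then for $\nu,L>0$ and real $t_0$ we have
\begin{equation}\label{eq:mean}
 \frac1{iL\sqrt\pi}\int_{(c)}Y(s)\nu^se^{(s-it_0)^2/L^2}ds
 =\sum_\mu y(\mu)\Bigl(\frac\nu\mu\Bigr)^{it_0}e^{-L^2\log^2(\nu/\mu)/4}.
\end{equation}

\begin{lemma}\label{lem:bohr}
Let $E=\sum_{m\ge m_0}c(m)m^{-s}$, with $c(m_0)\ne0$, converge absolutely for large $\sigma$. Assume that $E$ is entire of polynomial growth and has few zeros. Let $p\nmid m_0$, and let $P$ be a finite set of primes containing those which divide $pm_0$. Then
\[
 E_P(s,\zeta):=\sum_{m\text{ a $P$-unit}}c(m)\zeta^{v_p(m)}m^{-s}
\]
converges absolutely and is non-zero for $\sigma>0$ and $|\zeta|\le1$.
\end{lemma}

\begin{proof}
Let $\cN$ be the semigroup generated by the numbers $m/m_0$ with $m>m_0$. An element $\nu\le x$ is a product of $O(\log x)$ generators, so these elements have a common denominator $x^{O(1)}$. It follows that $|\log(\nu/\mu)|\gg\nu^{-C}$ for distinct $\nu,\mu\in\cN$, with a constant $C$. It also follows that $\cN$ contains $O((\log x)^{\#P})$ $P$-units up to $x$.

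For $\sigma\ge\sigma_1$, with $\sigma_1$ large, there is an absolutely convergent expansion
\[
 Y(s):=\log\bigl(m_0^sE(s)/c(m_0)\bigr)=\sum_{\nu\in\cN}y(\nu)\nu^{-s}.
\]
Fix $\varepsilon>0$. For large $\nu\in\cN$ put $L=\nu^{C+1}$ and $T=\exp(\nu^\varepsilon)$. Then $L$ is a fixed power of $\log T$. Hence there is $t_0\in[T,2T]$ such that $E\ne0$ for $\sigma>0$, $|t-t_0|\le2L^2$. By the Borel-Carath\'eodory theorem, $Y(s)\ll_\varepsilon\log T$ for $\varepsilon\le\sigma\le\sigma_1$, $|t-t_0|\le L^2$.

Take $c=\sigma_1$ in \eqref{eq:mean}. The right side is $y(\nu)+O(1)$. On the left we move the part $|t-t_0|\le L^2$ of the path to $\sigma=\varepsilon$. That part contributes $O_\varepsilon(\nu^\varepsilon\log T)$, and the rest is negligible because of the Gaussian factor. Thus $y(\nu)\ll_\varepsilon\nu^{2\varepsilon}$.

Therefore $\sum y(\nu)\zeta^{v_p(\nu)}\nu^{-s}$, taken over the $P$-units in $\cN$, converges absolutely for $\sigma>0$ and $|\zeta|\le1$. Here we use that $v_q\ge0$ on $\cN$ for every $q\nmid m_0$. The same fact shows that restriction to $P$-units respects products of series. So the exponential of this sum is $m_0^sE_P(s,\zeta)/c(m_0)$.
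\end{proof}

\begin{lemma}\label{lem:liouville}
Let $Y$ be a quotient of two elements of $\cT$. If $Y$ has $O(T(\log T)^{-3})$ poles with $|t|\le T$, then $Y$ is a finite sum $\sum y(\nu)\nu^{-s}$ over positive rational numbers.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:T}, $Y^\dagger$ is also such a quotient. So for $\sigma\ge\sigma_1$ there are absolutely convergent expansions $Y=\sum y(\nu)\nu^{-s}$ and $Y^\dagger=\sum y'(\nu)\nu^{-s}$. Each has only finitely many frequencies below any given bound. For $\sigma\le-\sigma_1$ we get $Y=\sum\overline{y'(1/\nu)}\nu^{-s}$.

Write $Y=E/E'$ with $E,E'\in\cT$ entire of polynomial growth. We may assume that $|E'(\sigma_1+it)|\gg1$. By the usual minimum modulus argument (\cite[\S3.9 and \S9.7]{Ti}), every unit interval at large height contains a $t$ with $|E'(\sigma+it)|\ge t^{-O(1)}$ for all $|\sigma|\le\sigma_1$.

Put $L=\log T$. There is $t_0\in[T,2T]$ such that $Y$ has no poles with $|t-t_0|\le2L^2$. Fix $\nu$, and move the path in \eqref{eq:mean} from $\sigma_1$ to $-\sigma_1$ along two such horizontal segments at heights $t_0\pm L^2+O(1)$. The two integrals differ by $O(T^{O(1)}e^{-L^2})$. Letting $T\to\infty$ gives $y(\nu)=\overline{y'(1/\nu)}$. Hence the frequencies of $Y$ are bounded, and there are finitely many.
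\end{proof}

\subsection{Stable elements}\label{ss:stable}
Let $m_0$ be the least frequency of $D$, and let $p\nmid2m_0$. Let $\cV\subset\cT$ be the $\cR$-span of the $p$-free elements of $\cT$. By Lemma~\ref{lem:T}~(2), it consists of those $E\in\cT$ for which $uE$ is a polynomial in $z$ for some non-zero $u\in\C[z]$. The derivation
\[
 \partial=z\frac{\partial}{\partial z}:\ \sum y(\nu)\nu^{-s}\longmapsto\sum v_p(\nu)y(\nu)\nu^{-s}
\]
preserves $\cV$. We call $E\in\cT$ \emph{stable} if
\begin{enumerate}
\item[(a)] $E=\sum_{j=0}^dE_jz^j$ for some $d$, with $p$-free $E_j$, and the least frequency of $E$ is $m_0$;
\item[(b)] $E^*=\kappa E$ for some $\kappa\in\cR$;
\item[(c)] $E$ has few zeros.
\end{enumerate}
By (a), a stable element is entire of polynomial growth.

\begin{lemma}\label{lem:bounded}
Let $E$ be stable and put $W=\partial E/E$. On $\sigma>0$ the functions $z^jE_j/E_0$ and $W$ are holomorphic, and
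\[
 |z^jE_j/E_0|\le\binom dj,\qquad\re W\le\frac d2 .
\]
\end{lemma}

\begin{proof}
Let $\sigma>0$. By Lemma~\ref{lem:bohr},
\[
 E_P(s,\zeta)/E_P(s,0)=\prod_{i=1}^d(1+\theta_i\zeta)\quad\text{with }|\theta_i|<1 .
\]
The coefficient of $\zeta^j$ has absolute value at most $\binom dj$. The logarithmic derivative at $\zeta=1$ is $W_P=\sum\theta_i/(1+\theta_i)$, which has real part at most $d/2$. These are holomorphic functions of $s$. As $P$ exhausts the primes, they tend to $z^jE_j/E_0$ and $W$ for large $\sigma$. The lemma follows from Vitali's theorem, applied to the coefficients and to $(d+1-W_P)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:real}
With $E$ and $W$ as above, $\widehat W:=W+W^\dagger$ lies in $\cR$ and has no poles on $|z|=1$.
\end{lemma}

\begin{proof}
Since $\re W$ is bounded above on $\sigma>0$, every pole of $W$ on $\sigma=0$ is simple with real residue. There $W^\dagger$ has the opposite residue. So $\widehat W$ has no poles on $\sigma=0$.

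We have $\widehat WE=\partial E+\kappa^{-1}(\partial E)^*\in\cT$. Choose a non-zero $u\in\C[z]$ such that $u\widehat WE$ is entire, and put $Y=uu^\dagger\widehat W$. The poles of $Y$ in $\sigma>0$ are zeros of $E$, and $Y^\dagger=Y$. By (c) and Lemma~\ref{lem:liouville}, $Y$ is a finite sum. Thus $\widehat W$ is a Laurent polynomial over $\cR$ in the functions $q^{-s}$, $q\ne p$.

We claim that $\widehat W^jE\in\cV$ for all $j\ge0$. Assume this for $X=\widehat W^j$. Since $X$ is a Laurent polynomial over $\cR$ with $X^\dagger=X$, we have $(\partial X)^\dagger=-\partial X$. Hence
\[
 \partial(XE)+\kappa^{-1}\bigl(\partial(XE)\bigr)^*
 =(\partial X+XW)E+(-\partial X+XW^\dagger)E=\widehat WXE .
\]
The left side lies in $\cT$. The right side becomes a polynomial in $z$ after clearing a denominator. So it lies in $\cV$, and the claim follows.

For $q\ne p$, every element of $\cT$ has $\ord_q\ge0$. If $\widehat W\ne0$, the claim gives $j\ord_q\widehat W+\ord_qE\ge0$ for all $j$. So $\widehat W$ contains no negative power of $q^{-s}$. Since $\widehat W^\dagger=\widehat W$, it contains no positive power either.
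\end{proof}

On $\cV\cap\cV^*$ we define
\[
 \cC E:=\partial E+\bigl(\partial(E^*)\bigr)^* .
\]
This map to $\cT$ is $\cR$-linear, because $(\partial(r^\dagger))^\dagger=-\partial r$ for $r\in\cR$. If $E$ is stable, then $\partial(E^*)=(\partial\kappa/\kappa+W)E^*$, and so
\begin{equation}\label{eq:eigen}
 \cC E=\bigl(\widehat W+(\partial\kappa/\kappa)^\dagger\bigr)E .
\end{equation}
By Lemma~\ref{lem:real}, every stable element is an eigenvector of $\cC$ with eigenvalue in $\cR$.

\begin{lemma}\label{lem:next}
Let $E$ be stable. Either $\partial E\in\cR E$, or there is a stable $E'$ with the same eigenvalue as $E$ such that $\cR E+\cR E'=\cR E+\cR\,\partial E$.
\end{lemma}

\begin{proof}
Assume that $\partial E\notin\cR E$. By Lemma~\ref{lem:real} and partial fractions, $\widehat W=U+U^\dagger$ with $U\in\cR$ regular on $|z|\le1$. Put $\Phi=U-W$. This function is not constant.

By Lemma~\ref{lem:bounded}, $\Phi$ is holomorphic on $\sigma>0$ and $\re\Phi$ is bounded below there. Since $\Phi^\dagger=-\Phi$, we have $\re\Phi=0$ on $\sigma=0$ outside a discrete set. By the extended maximum principle, $\re\Phi>0$ on $\sigma>0$.

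Since $p\nmid m_0$, the expansion of $\Phi$ for large $\sigma$ has frequencies $\ge1$. Its constant term has positive real part. Indeed, otherwise the first non-constant term would make $\re\Phi$ negative somewhere.

Let $u$ be the denominator of $U$. For real $c$ put
\[
 E^{[c]}:=u(\Phi+ic)E=u(U+ic)E-u\,\partial E .
\]
This element of $\cT$ satisfies (a), by what we have just said about the constant term. It satisfies (b), since $(\Phi+ic)^\dagger=-(\Phi+ic)$. It has the same zeros as $E$ in $\sigma>0$. So $E^{[c]}$ is stable.

Put $E'=E^{[0]}$. The elements $E$ and $E'$ are independent over $\cR$, and $E$, $E'$ and $E^{[1]}=E'+iuE$ are all eigenvectors of $\cC$. Hence their eigenvalues agree.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:euler}}\label{ss:proof1}
Assume \eqref{R}, so that $D$ has few zeros, and let $p\nmid2m_0$. Let $u_p$ be the polynomial of least degree with the properties in Lemma~\ref{lem:rational}. By Lemma~\ref{lem:bohr}, for each $m$ prime to $p$ the coefficient of $m^{-s}$ in $D$ is a power series in $z$ which converges for $|z|<1$. By minimality,
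\begin{equation}\label{eq:disc}
 u_p(z)\ne0\quad\text{for }|z|<1 .
\end{equation}
Hence $E:=u_pD=\sum_{j=0}^dE_jz^j$ is stable, and $E_0=D_0$. Put $Y_j=E_j/D_0$.

\begin{lemma}\label{lem:ratios}
Each $Y_j$ is a Laurent polynomial in the $q^{-s}$ with $q\mid m_0$. The $\C$-span of the $Y_j$ is preserved by $\dagger$.
\end{lemma}

\begin{proof}
Let $V$ be the $\cR$-span of $E,\partial E,\partial^2E,\dots$. By repeated use of Lemma~\ref{lem:next}, $V$ is spanned by stable elements with one eigenvalue $\lambda\in\cR$. So $V^*=V$, and $\cC=\lambda$ on $V$.

Let $V_0$ be the $\C$-span of the $E_j$. A basis of $V_0$ is independent over $\cR$, and $V\subset\cR V_0$. Take a basis of $V$ in reduced echelon form with respect to a basis of $V_0$. The derivative of a basis vector lies in $V$ and vanishes in all pivot columns, so it is zero. Thus $V$ is spanned by elements of $V_0$. Since $E\in V$, we get $V=\cR V_0$.

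For $A\in V_0$ we have $\partial A=0$, so the equation $\cC A=\lambda A$ becomes $\partial(A^*)=\lambda^\dagger A^*$. Each coordinate $r\in\cR$ of $A^*$ therefore satisfies $\partial r=\lambda^\dagger r$. The solutions of this equation are the constant multiples of one function $\gamma$. Hence $V_0^*=\gamma V_0$. By Lemma~\ref{lem:gauss}, the element $D_0^*/\gamma$ of $V_0$ is a multiple of $D_0$. It follows that $Y_j^\dagger=E_j^*/D_0^*$ is a linear combination of $Y_0,\dots,Y_d$.

By Lemma~\ref{lem:bounded}, both $Y_j$ and $Y_j^\dagger$ are now holomorphic for $\sigma>0$ and bounded for $0<\sigma<1$. So $Y_j$ is entire, and by Lemma~\ref{lem:liouville} it is a finite sum. It does not involve $z$, since $E_j$ and $D_0$ do not. For $q\nmid m_0$ we have $\ord_qD_0=0$. Thus $\ord_qY_j\ge0$ and $\ord_qY_j^\dagger\ge0$, and $Y_j$ does not involve $q^{-s}$.
\end{proof}

Call $p$ \emph{exceptional} if some $Y_j$ has a frequency less than $1$. The least frequency of this $Y_j$ has the form $m/m_0$ with an integer $m$, so it is at most $1-1/m_0$.

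Let $p_1,\dots,p_h$ be distinct exceptional primes, and write $D^{(N)}$ for the part of $D$ with frequencies prime to $N$. We have $u_{p_i}(p_i^{-s})D=\Pi_iD^{(p_i)}$, where $\Pi_i$ is the sum $\sum_jY_jz^j$ for the prime $p_i$. By Lemma~\ref{lem:ratios}, $\Pi_i$ involves only $p_i$ and the primes dividing $m_0$. So we may delete from this identity the terms divisible by any of $p_1,\dots,p_{i-1}$. By induction,
\[
 D\prod_{i=1}^hu_{p_i}(p_i^{-s})=D^{(p_1\cdots p_h)}\prod_{i=1}^h\Pi_i .
\]
On the right, the coefficient of a suitable monomial in $p_1^{-s},\dots,p_h^{-s}$ has least frequency at most $m_0(1-1/m_0)^h$. On the left its frequencies are positive integers. Hence $h$ is bounded, and only finitely many primes are exceptional.

If $p$ is not exceptional, then by Lemma~\ref{lem:ratios} all frequencies of $Y_j$ and of $Y_j^\dagger$ are at least $1$. So every $Y_j$ is constant, and
\begin{equation}\label{eq:euler}
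 u_p(z)D=w_p(z)D_0\quad\text{with }w_p\in\C[z],\ w_p(0)=1 .
\end{equation}
This proves Theorem~\ref{thm:euler}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof2}
Assume \eqref{R}, and let $p\nmid2m_0$ be a prime for which \eqref{eq:euler} holds. By minimality, $u_p$ is prime to $w_p$ and divides $Q_p(z^2/p)$.

A root of $w_p$ gives a vertical arithmetic progression of zeros of $D$, because $D_0$ is entire. By \eqref{R}, all roots of $w_p$ lie on $|z|=1$. So the leading coefficient of $w_p$ has absolute value $1$.

From \eqref{eq:euler} and $D^*=D$ we get
\[
 D_0^*=\frac{w_p\,u_p^\dagger}{u_p\,w_p^\dagger}\,D_0 .
\]
Let $\ell$ be the leading coefficient of $u_p$. Comparing the lowest power of $z$ with Lemma~\ref{lem:gauss} gives
\[
 \deg u_p-\deg w_p=2n,\qquad|\ell|=p^{[n/2]-n}.
\]
The reciprocal roots of $u_p$ are among the numbers $\pm(\alpha/p)^{1/2}$, so each of the $2n+1$ parameters $\alpha$ is used at most twice. By \eqref{eq:disc}, only those with $|\alpha|\le p$ are used. Hence
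\[
 p^{[n/2]-n}=|\ell|\le p^{-(\deg u_p)/2}\,\Theta_p(F)\le p^{-n}\,\Theta_p(F).
\]
Thus $\Theta_p(F)\ge p^{[n/2]}$ for all but finitely many $p$. This proves Theorem~\ref{thm:main}. \qed

\subsection{Examples}\label{ss:examples}
The following cases prove Corollary~\ref{cor:main}.

\medskip\noindent
\textbf{Tempered forms.}
If all Satake parameters have absolute value $1$, then $\Theta_p(F)=1$. So Theorem~\ref{thm:main} applies for every $n\ge2$.

\medskip\noindent
\textbf{Degree $2$.}
By Weissauer~\cite{We}, an eigenform which is not a Saito-Kurokawa lift satisfies the Ramanujan conjecture. So let $F$ be the lift of an elliptic eigenform of weight $2k-2$ with eigenvalues $\lambda(p)$. Let $c(m)$ be the Fourier coefficients of the corresponding form of weight $k-1/2$. The formula for the coefficients of $F$ in~\cite[\S6]{EZ} gives
\[
 b(m)=\frac14\sum_{l^2\mid m}l^{k-1}H(m/l^2)\,c(m/l^2),
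\]
where $H$ is the Hurwitz class number.

Let $-d$ be a fundamental discriminant with $c(d)\ne0$. For $p\nmid2d$ put $\chi=\left(\frac{-d}p\right)$. Then $H(dp^2)=(p+1-\chi)H(d)$ and $c(dp^2)=(\lambda(p)-\chi p^{k-2})c(d)$. Hence
\[
 \frac{b(dp^2)}{b(d)}=(p+1)\lambda(p)+p^{k-1}+p^{k-2}-\chi\bigl(\lambda(p)+p^{k-1}+p^{k-2}\bigr).
\]
The coefficient of $\chi$ is non-zero by Deligne's bound. By Vign\'eras~\cite{Vi}, there are infinitely many such $d$. Two of them give opposite values of $\chi$ for infinitely many $p$. At these primes $D(s,F)$ has no Euler factor, and \eqref{R} is false by Theorem~\ref{thm:euler}.

\medskip\noindent
\textbf{Ikeda lifts.}
Let $F$ be the lift of degree $n=2m$ of an elliptic eigenform $f$ of weight $2\kappa$. By~\cite{Ik1}, its standard $L$-function is
\[
 \zeta(s)\prod_{i=1}^{2m}L(s+\kappa+m-i,f).
\]
The parameters in the product have absolute values $p^{\pm1/2},\dots,p^{\pm(m-1/2)}$, each occurring twice. So $\Theta_p(F)=p$, and Theorem~\ref{thm:main} applies for $n\ge4$. The case $n=2$ was treated above.

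\medskip\noindent
\textbf{Miyawaki-Ikeda lifts.}
Let $F$ be a non-zero lift of degree $n=r+2m$, $m\ge1$, of $f$ and an eigenform $G$ of degree $r$. By~\cite{Ik2}, its standard $L$-function is the product above with $\zeta(s)$ replaced by the standard $L$-function of $G$. So $\Theta_p(F)=p\,\Theta_p(G)$. If $G$ satisfies the Ramanujan conjecture, Theorem~\ref{thm:main} applies for $n\ge4$. For $r=1$ this covers every odd degree $n\ge5$.

\begin{thebibliography}{IK2}
\bibitem[An]{An} A.~N.~Andrianov, Euler expansions of theta-transforms of Siegel modular forms of degree $n$, Math. USSR-Sb. 34 (1978). See also \emph{Quadratic forms and Hecke operators}, Springer, 1987, Chapter~4.
\bibitem[Bo]{Bo} H.~Bohr, \"Uber die Bedeutung der Potenzreihen unendlich vieler Variabeln in der Theorie der Dirichletschen Reihen, Nachr. Ges. Wiss. G\"ottingen (1913).
\bibitem[BT]{BT} A.~R.~Booker and F.~Thorne, Zeros of $L$-functions outside the critical strip, Algebra Number Theory 8 (2014); arXiv:1306.6362.
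\bibitem[CK]{CK} Y.~Choie and W.~Kohnen, Special values of Koecher-Maass series of Siegel cusp forms, Pacific J. Math. 198 (2001).
\bibitem[CG]{CG} J.~B.~Conrey and A.~Ghosh, Tur\'an inequalities and zeros of Dirichlet series associated with certain cusp forms, Trans. Amer. Math. Soc. 342 (1994).
\bibitem[DH]{DH} H.~Davenport and H.~Heilbronn, On the zeros of certain Dirichlet series I, II, J. London Math. Soc. 11 (1936).
\bibitem[EZ]{EZ} M.~Eichler and D.~Zagier, \emph{The theory of Jacobi forms}, Birkh\"auser, 1985.
\bibitem[IK1]{IK1} T.~Ibukiyama and H.~Katsurada, Squared M\"obius function for half-integral matrices and its applications, J. Number Theory 86 (2001).
\bibitem[IK2]{IK2} T.~Ibukiyama and H.~Katsurada, An explicit formula for the Koecher-Maa\ss{} Dirichlet series for the Ikeda lifting, Abh. Math. Sem. Univ. Hamburg 74 (2004).
\bibitem[Ik1]{Ik1} T.~Ikeda, On the lifting of elliptic cusp forms to Siegel cusp forms of degree $2n$, Ann. of Math. 154 (2001).
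\bibitem[Ik2]{Ik2} T.~Ikeda, Pullback of the lifting of elliptic cusp forms and Miyawaki's conjecture, Duke Math. J. 131 (2006).
\bibitem[Ko]{Ko} M.~Koecher, \"Uber Dirichlet-Reihen mit Funktionalgleichung, J. Reine Angew. Math. 192 (1953).
\bibitem[Ma]{Ma} H.~Maass, \emph{Siegel's modular forms and Dirichlet series}, Lecture Notes in Math. 216, Springer, 1971.
\bibitem[SW]{SW} E.~Saias and A.~Weingartner, Zeros of Dirichlet series with periodic coefficients, Acta Arith. 140 (2009).
\bibitem[Sa]{Sa} H.~Saito, A generalization of Gauss sums and its applications to Siegel modular forms and $L$-functions associated with the vector space of quadratic forms, J. Reine Angew. Math. 416 (1991).
\bibitem[Ti]{Ti} E.~C.~Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford, 1986.
\bibitem[Vi]{Vi} M.-F.~Vign\'eras, Facteurs gamma et \'equations fonctionnelles, in: Lecture Notes in Math. 627, Springer, 1977.
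\bibitem[We]{We} R.~Weissauer, \emph{Endoscopy for $\mathrm{GSp}(4)$ and the cohomology of Siegel modular threefolds}, Lecture Notes in Math. 1968, Springer, 2009.
\end{thebibliography}

\end{document}
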